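\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Flat thin free boundaries]{A short proof of $C^{2,\alpha}$ regularity for flat thin free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Silva and Savin that flat free boundaries in the thin one-phase problem are $C^{2,\alpha}$. The proof needs no Harnack inequality at the free boundary. Both the compactness of flat solutions and the regularity of their limits follow from Poisson's formula for one Fourier coefficient.
\end{abstract}
\maketitle

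\section{Introduction}

Write the points of $\R^{n+1}$ as $X=(x,s)$ with $x\in\R^n$, and let $\mathcal B_1=B_1\cap\{s=0\}$. The {\it thin one-phase problem} asks for a continuous function $g\ge0$ on $B_1$, even in $s$, such that
\begin{equation}\label{FB}
\begin{cases}
\Delta g=0 & \text{in } B_1^+(g):=B_1\setminus\{(x,0): g(x,0)=0\},\\[2pt]
\displaystyle\lim_{t\to0^+}\frac{g(x_0+t\nu(x_0),0)}{\sqrt t}=1 & \text{for } x_0\in F(g):=\mathcal B_1\cap\p_{\R^n}\{g(\cdot,0)>0\}.
\end{cases}
\end{equation}
Here $\nu$ is the unit normal to the free boundary $F(g)$, directed into the positive phase. The model solution is $U(x_n,s)$, where
$$U(t,s)=\operatorname{Re}\sqrt{t+is}.$$

Caffarelli, Roquejoffre and Sire \cite{CRS} introduced \eqref{FB} as the counterpart, for the half Laplacian, of the Bernoulli problem \cite{AC}. De Silva and Roquejoffre \cite{DR} proved that flat free boundaries are $C^{1,\alpha}$, and De Silva and Savin \cite{DS1} improved this to $C^{2,\alpha}$. The improvement matters because the arguments that give $C^\infty$ regularity \cite{DS2,BRW} start from a $C^{2,\alpha}$ free boundary. Lyu \cite{L} has recently carried the method of \cite{DS1} over to all powers of the Laplacian between $0$ and $1$.

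Our purpose is to give a simpler proof of the main theorem of \cite{DS1}. Viscosity solutions are defined in Section 2.

\begin{thm}[De Silva--Savin]\label{main}
There is $\bar\eps>0$, depending only on $n$, with the following property. If $g$ is a viscosity solution of \eqref{FB} and
\begin{equation}\label{flat}
\{x\in\mathcal B_1: x_n\le-\bar\eps\}\subset\{x\in\mathcal B_1: g(x,0)=0\}\subset\{x\in\mathcal B_1: x_n\le\bar\eps\},
\end{equation}
then for every $\alpha\in(0,1)$ the set $F(g)\cap\mathcal B_{1/2}$ is a $C^{2,\alpha}$ graph in the $e_n$ direction, with norm bounded in terms of $n$ and $\alpha$.
\end{thm}

From \cite{DS1} we keep the plan of improving a quadratic approximation by compactness, in the manner of \cite{S,D}, and the family of approximate solutions. The sliding argument and the linearized problem come from \cite{DR}. No result of these papers is used, however. We quote only textbook facts about harmonic and subharmonic functions, distance functions and H\"older spaces.

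The proof in \cite{DS1} rests on a Harnack inequality at the free boundary, which gives compactness, and on a separate regularity theory for the linearized problem, begun in \cite{DR}. We replace both by one observation. Away from the edge $\{x_n=s=0\}$, the normalized deviations of flat solutions converge by linear estimates. At distance $r$ from the edge, their limit is within $O(r^2)$ of its weighted angular average $h(x',r)$, and $h$ is an ordinary harmonic function in a half ball of $\R^n$. On the edge we take the upper and lower relaxed limits, a device of Barles and Perthame \cite{BP}. A barrier shows that, after even reflection in $r$, the upper limit lies below the Poisson integral of $h$ and the lower limit lies above it. So the two coincide. This gives uniform convergence and the quadratic expansion of the limit at once. (In the opposite direction, Salib \cite{Sa} keeps the Harnack inequality and removes the compactness, in the case of minimal surfaces.)

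There are two further simplifications. An explicit function $\hat g$ takes the place of the multivalued domain variation of \cite{DR,DS1}. Also, the passage from \eqref{flat} to the closeness of $g$ and $U$ uses a Liouville theorem, instead of optimal regularity, boundary Harnack estimates and stability of viscosity solutions.

Section 2 contains the definitions and states two lemmas whose proofs are postponed. Section 3 treats the approximate solutions. In Section 4 we prove the improvement of flatness and Theorem \ref{main}. The postponed lemmas are proved in Sections 5 and 6.

\section{Definitions and basic lemmas}

\subsection{Basic facts}
Constants depending only on $n$ are called universal. We write $x=(x',x_n)$ and $(x_n,s)=(r\cos\theta,r\sin\theta)$ with $|\theta|\le\pi$, and we set
$$P=\{x_n\le0,\ s=0\},\qquad L=\{x_n=s=0\}.$$
As a function of $X$, $U$ means $U(x_n,s)=r^{1/2}\cos(\theta/2)$, and $U_n=\p_{x_n}U$. With $\rho=|(t,s)|$ we have
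\begin{equation}\label{U}
U(t,s)^2=\frac{\rho+t}{2},\qquad U_t=\frac{U}{2\rho},\qquad |U_{tt}|\le\frac2\rho\,U_t .
\end{equation}

We use the notion of solution of \cite{DR,DS1}.

\begin{defn}
A continuous function $v\ge0$, even in $s$, is a {\it strict comparison subsolution} if
\begin{enumerate}
\item $v$ is $C^2$ and $\Delta v\ge0$ in $B_1^+(v)$;
\item $F(v)$ is $C^2$, and the limit in \eqref{FB}, computed for $v$, exists and is at least $1$ on $F(v)$;
\item either $v$ is not harmonic in $B_1^+(v)$, or this limit exceeds $1$ on all of $F(v)$.
\end{enumerate}
Supersolutions are defined by reversing the inequalities for $\Delta v$ and for the limit. A continuous $g\ge0$, even in $s$, is a {\it viscosity solution} if it is harmonic in $B_1^+(g)$ and no strict comparison subsolution (supersolution) touches it from below (above) at a point of $F(g)$.
\end{defn}

As usual, touching and comparison functions are understood locally. Solutions are preserved by rigid motions in $x$ and by the dilations $g_\lambda(X)=\lambda^{-1/2}g(\lambda X)$. A solution $g\not\equiv0$ is positive on $\{s\ne0\}$, by the strong maximum principle.

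\subsection{The function $\hat g$}
For $s\neq0$, the map $t\mapsto U(t,s)$ is an increasing bijection from $\R$ to $(0,\infty)$ with an explicit inverse. If $v$ is continuous, and positive on $\{s\ne0\}$, we define there
$$\hat v:=v^2-\frac{s^2}{4v^2},\qquad\text{so that}\qquad v=U(\hat v,s).$$
Statements about $\hat v$ refer to points with $s\ne0$. Clearly $\hat U=x_n$, and $v_1\le v_2$ if and only if $\hat v_1\le\hat v_2$. Moreover $\widehat{v_\lambda}(X)=\lambda^{-1}\hat v(\lambda X)$. By \eqref{U}, for $m>0$,
\begin{equation}\label{mult}
v=m\,U(t,s)\quad\Longrightarrow\quad \hat v=m^2\,\frac{\rho+t}{2}-m^{-2}\,\frac{\rho-t}{2}.
\end{equation}
If $\phi$ is continuous in a ball and $|\hat g-\phi|\le\eps$ there, then $U(\phi-\eps,s)\le g\le U(\phi+\eps,s)$, also for $s=0$. Hence, on $\{s=0\}$,
\begin{equation}\label{zero}
g=0\ \text{ where }\phi\le-\eps,\qquad g>0\ \text{ where }\phi>\eps,\qquad |\phi|\le\eps\ \text{ on }F(g).
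\end{equation}

The next lemma, proved in Section 6, converts \eqref{flat} into a bound for $\hat g$.

\begin{lem}\label{start}
For every $\eps>0$ there is $R=R(n,\eps)\ge2$ such that the following holds. If $g$ is a solution in $B_R$, and $g(x,0)$ is zero for $x_n\le-1/R$ and positive for $x_n>1/R$, then $|\hat g-x_n|\le\eps$ in $B_1$.
\end{lem}

\subsection{The linearized problem}
Let $\Omega$ be $B_1$ or $\R^{n+1}$. We call $H\in C(\Omega\setminus L)$ {\it slit-harmonic} if it is even in $s$, harmonic in $\Omega\setminus P$ and zero on $P\setminus L$. No condition is imposed on $L$.

\begin{lem}\label{conv}
Let $H_k$ be continuous and even in $s$. Suppose that on each compact $K\subset\Omega\setminus L$, for large $k$, the $H_k$ are uniformly bounded, vanish on $P$ and are smooth off $P$, and that $\sup_{K\setminus P}|\Delta H_k|\to0$. Then there is $w\in C(\Omega\setminus L)$, with $U_nw$ slit-harmonic, such that a subsequence of $H_k/U_n$ converges to $w$ uniformly on each $K\setminus P$.
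\end{lem}

\begin{proof}
Off $P$, use interior estimates. Near a point of $P\setminus L$, the odd reflections of $H_k|_{\{s>0\}}$ are bounded and have bounded Laplacians, so they are bounded in $C^{1,1/2}$. Thus $H_k/|s|$ is bounded and equicontinuous there, while $U_n/|s|$ extends to a positive continuous function. The Arzel\`a--Ascoli theorem concludes the proof.
\end{proof}

All we need to know about such limits is the following lemma, proved in Section 5.

\begin{lem}\label{linear}
Let $w\in C(B_1\setminus L)$, $|w|\le1$, with $U_nw$ slit-harmonic. Then
\begin{equation}\label{h}
h(x',r):=\frac1\pi\int_{-\pi}^{\pi}w(x',r\cos\theta,r\sin\theta)\cos^2\frac\theta2\,d\theta
\end{equation}
is harmonic in the $n$-dimensional half ball $\{|x'|^2+r^2<1,\ r>0\}$. Moreover, for some $|b|\le C$, with $C$ universal,
\begin{equation}\label{expansion}
|w-h|\le Cr^2,\qquad |w-h-b\,r(2x_n-r)|\le C|X|^3\qquad\text{in }B_{1/2}\setminus L.
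\end{equation}
\end{lem}

\section{A family of functions}

Let $\mathcal Q$ be the vector space of functions
$$q(X)=f(x')+a\,r^2+b\,r(2x_n-r),$$
where $a,b\in\R$ and $f$ is a polynomial of degree at most $2$. Let $\|q\|$ be the largest absolute value of a coefficient of $q$. Let $[q]$ be the largest one among $a$, $b$ and the quadratic coefficients of $f$. For $\|q\|$ small, let $d(x)$ be the signed distance to the surface $\{x_n+f(x')=0\}$, positive above it, and define in $B_4$
$$V_q:=m\,U(d,s),\qquad m:=1+\frac a2\rho+\frac b2(2d-\rho),\qquad \rho:=|(d,s)|.$$
Up to the choice of parameters, these are the functions of \cite[Section 3]{DS1}. They vanish exactly on $\{d\le0,\ s=0\}$ and satisfy the free boundary condition in \eqref{FB}. Set
$$\Lambda(q):=2a+\operatorname{div}\Big(\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\Big)(0),\qquad \Lambda_0(q):=2a+\Delta f .$$
Keeping the exact mean curvature in $\Lambda$ will spare us a rotation at each step of the iteration. The function $\Lambda$ is smooth on $\mathcal Q$, and $\Lambda_0$ is its differential at $0$. With $q_\lambda(X):=\lambda^{-1}q(\lambda X)$ we have
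\begin{equation}\label{scale}
(V_q)_\lambda=V_{q_\lambda},\qquad \Lambda(q_\lambda)=\lambda\Lambda(q),\qquad [q_\lambda]=\lambda[q].
\end{equation}

\begin{prop}\label{family}
There are universal $c_0,C_0>0$ such that, if $\|q\|,\|q+p\|\le c_0$, then $V_q$ is nondecreasing in $x_n$, $\hat V_q$ extends continuously to $B_4$, and
\begin{gather}
|\Delta V_q-\Lambda(q)\,U_t(d,s)|\le C_0[q]^2\,U_t(d,s)\quad\text{in }\{V_q>0\},\label{lap}\\
|\hat V_{q+p}-\hat V_q-p|\le C_0(\|q\|+\|p\|)\,\|p\|\quad\text{in }B_4.\label{lin}
\end{gather}
\end{prop}

\begin{proof}
Write $V_q=v(d,s)$. In the $(t,s)$ plane, $(2t-\rho)U=\operatorname{Re}(t+is)^{3/2}$ is harmonic and $\Delta(\rho U)=4U_t$. Together with \eqref{U}, this gives
$$\Delta v=2a\,U_t,\qquad v_t=(1+O([q]))\,U_t .$$
Since $\p_nd>0$, monotonicity follows. Next, $\Delta d=\sum\kappa_i/(1+\kappa_id)$, where $\kappa_i=O([q])$ are the principal curvatures at the point $y$ of the surface nearest to $x$ (see \cite[Section 14.6]{GT}). Their sum is the divergence in the definition of $\Lambda$, evaluated at $y'$. As $D^2f$ is constant and $\nabla f(y')=\nabla f(0)+O([q])$, we get $\Delta d=\Lambda(q)-2a+O([q]^2)$, which is $O([q])$. Now \eqref{lap} follows from $\Delta V_q=\Delta v+v_t\Delta d$.

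We have $x=(y',-f(y'))+d\,\nu$, where $\nu=(\nabla f,1)/\sqrt{1+|\nabla f|^2}$ is evaluated at $y'$. By the implicit function theorem, $d$ is smooth in $(f,x)$, and
$$d=x_n+f(x')+E_1(f,x),\qquad E_1=O(\|f\|^2).$$
By \eqref{mult}, $\hat V_q$ is continuous and
$$\hat V_q=d+a\rho^2+b\rho(2d-\rho)+E_2(a,b,d,\rho),$$
with $E_2$ smooth in its four arguments and $E_2=O(a^2+b^2)$. Hence
$$\hat V_q-x_n-q=E_1+E_2+a(\rho^2-r^2)+b\big(\rho(2d-\rho)-r(2x_n-r)\big).$$
For fixed $X$, the quantities $d$ and $\rho$ are Lipschitz in $q$ and equal $x_n$ and $r$ at $q=0$. So each of the four terms on the right has Lipschitz constant at most $C\delta$ on $\{\|q\|\le\delta\}$. This proves \eqref{lin}.
\end{proof}

The free boundary condition enters our proof only through the next lemma.

\begin{lem}\label{comp}
Let $\|q\|\le c_0$ and $X_0\in L$. Let $g$ be a solution in a neighborhood of $\overline B_{2\eta}(X_0)\subset\overline B_1$, and put $A=\overline B_{2\eta}(X_0)\setminus B_\eta(X_0)$.
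\begin{enumerate}
\item If $\Lambda(q)>C_0[q]^2$ and $V_q\le g$ on $A$, then $V_q\le g$ in $B_{2\eta}(X_0)$.
\item If $\Lambda(q)<-C_0[q]^2$ and $V_q\ge g$ on $A$, then $V_q\ge g$ in $B_{2\eta}(X_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functions $V^c(X)=V_q(X-ce_n)$, $0\le c\le2$, are strict comparison subsolutions by \eqref{lap}, and $V^c\le g$ on $A$. Suppose $V^c-g$ has a positive maximum over $\overline B_{2\eta}(X_0)$, at a point $Y_c$. Then $Y_c\in B_\eta(X_0)$ and $\Delta V^c(Y_c)>0$, so $g$ is not harmonic near $Y_c$. Therefore
$$Y_c\in\{s=0\},\qquad g(Y_c)=0<V^c(Y_c).$$
This is impossible for $c=2$. Let $c^*$ be the least $c$ for which $V^c\le g$ in the ball. If $c^*>0$, let $Y$ be a limit point of $Y_c$ as $c\uparrow c^*$. Then $g(Y)=V^{c^*}(Y)=0$ and $Y\in F(V^{c^*})$. Since $g\ge V^{c^*}$, also $Y\in F(g)$. Thus $V^{c^*}$ touches $g$ from below at a point of $F(g)$, a contradiction.

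(2) Use $V^c(X)=V_q(X+ce_n)$. At a positive maximum $Y_c$ of $g-V^c$ the function $g$ is harmonic, which forces $Y_c\in\{s=0\}$ and $V^c(Y_c)=0<g(Y_c)$. Again this is impossible for $c=2$. If the least $c^*$ with $V^{c^*}\ge g$ were positive, $V^{c^*}$ would touch $g$ from above at a limit point of the $Y_c$, and this point lies in $F(g)$.
\end{proof}

\section{Improvement of flatness}

\begin{prop}\label{improve}
Given $\alpha\in(0,1)$, there are $\lambda,\sigma\in(0,1/4)$ depending on $n$ and $\alpha$, and a universal $C$, such that the following holds. Let $g$ be a solution with $0\in F(g)$ and
$$|\hat g-\hat V_q|\le\eps\quad\text{in }B_1,$$
where $q\in\mathcal Q$ and $\eps>0$ satisfy
\begin{equation}\label{hyp}
q(0)=\Lambda(q)=0,\qquad \eps\le\sigma,\qquad\|q\|\le\sigma,\qquad [q]^2\le\sigma\eps .
\end{equation}
Then there is $\bar q\in\mathcal Q$ with $\bar q(0)=\Lambda(\bar q)=0$, $\|\bar q-q\|\le C\eps$ and
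$$|\hat g-\hat V_{\bar q}|\le\lambda^{2+\alpha}\eps\quad\text{in }B_\lambda .$$
\end{prop}

\begin{proof}
The constants $\lambda$ and $C$ are specified in Step 4. If no $\sigma$ works, there are $g_k,q_k,\eps_k$ which satisfy the hypotheses with $\sigma=1/k$ but not the conclusion. Put
$$V_k=V_{q_k},\qquad w_k=\frac{\hat g_k-\hat V_k}{\eps_k},\qquad |w_k|\le1 .$$
For each fixed $p\in\mathcal Q$, \eqref{lin} and \eqref{hyp} give
\begin{equation}\label{pert}
\begin{gathered}
\hat V_{q_k+\eps_kp}=\hat V_k+\eps_kp+o(\eps_k)\quad\text{uniformly in }B_1,\\
\Lambda(q_k+\eps_kp)=\eps_k\Lambda_0(p)+o(\eps_k),\qquad [q_k+\eps_kp]^2=o(\eps_k).
\end{gathered}
\end{equation}

\smallskip
{\it Step 1. Convergence away from $L$.} Let $H_k=(g_k-V_k)/\eps_k$ and let $K\subset B_1\setminus L$ be compact. Both $\hat V_k$ and $\hat g_k$ tend uniformly to $x_n$. By \eqref{zero}, for large $k$ the zero sets of $g_k$ and $V_k$ in $K$ are both equal to $K\cap P$. By \eqref{lap}, $|\Delta H_k|\le C_K[q_k]^2/\eps_k\to0$ on $K\setminus P$. The mean value theorem and the last inequality in \eqref{U} give
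$$H_k=\frac{U(\hat g_k,s)-U(\hat V_k,s)}{\eps_k}=(1+o(1))\,U_nw_k\quad\text{uniformly on }K\cap\{s\neq0\}.$$
By Lemma \ref{conv}, a subsequence of $w_k$ converges, locally uniformly in $B_1\setminus L$, to a function $w$ as in Lemma \ref{linear}. Along this subsequence define, for all $X\in B_1$,
$$w^-(X)=\liminf_{k\to\infty,\ Y\to X}w_k(Y),\qquad w^+(X)=\limsup_{k\to\infty,\ Y\to X}w_k(Y).$$
Then $w^-\le w^+$, the function $w^-$ is lower semicontinuous, $w^+$ is upper semicontinuous, and both equal $w$ off $L$.

\smallskip
{\it Step 2. The condition on $L$.} We claim that, if $\varphi$ is smooth and $\beta>0$, then $\varphi(x')+\beta r$ cannot touch $w^-$ from below at a point $X_0\in L\cap B_{1/2}$.

Suppose it does. Choose a quadratic polynomial $f$ with $f(x_0')=\varphi(x_0')$ and $f\le\varphi-|x'-x_0'|^2$ near $x_0'$. Choose $a$ so that $\Delta f+2a=1$. Since $\beta r\ge(a+1)r^2$ for small $r$, there is $\eta>0$ with
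$$w^-\ge f(x')+ar^2+|X-X_0|^2\quad\text{in }\overline B_{2\eta}(X_0)\subset B_1.$$
Let $p=f+ar^2+\eta^2/2$, so that $\Lambda_0(p)=1$. On the compact annulus $A$ of Lemma \ref{comp} we have $w^-\ge p+\eta^2/2$, and hence $w_k\ge p+\eta^2/4$ for large $k$. By \eqref{pert}, Lemma \ref{comp}(1) applies to $g_k$ and $q_k+\eps_kp$. It gives $w_k\ge p-o(1)$ in $B_{2\eta}(X_0)$. Thus $w^-(X_0)\ge\varphi(x_0')+\eta^2/2$, a contradiction.

In the same way, by Lemma \ref{comp}(2), $\varphi(x')-\beta r$ cannot touch $w^+$ from above at such a point.

\smallskip
{\it Step 3. Convergence up to $L$.} For $(x',z)$ in the unit ball of $\R^n$, define $h^\pm(x',z)$ by \eqref{h}, with $w^\pm$ in place of $w$ and $r=|z|$. Thus
$$h^\pm(x',z)=h(x',|z|)\ \text{ for }z\ne0,\qquad h^\pm(x',0)=w^\pm(x',0,0).$$
By Fatou's lemma, $h^-$ is lower and $h^+$ is upper semicontinuous. By \eqref{expansion},
\begin{equation}\label{wh}
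|w^\pm(X)-h^\pm(x',r)|\le Cr^2\quad\text{in }B_{1/2}.
\end{equation}
Let $D=\{|(x',z)|<1/2\}$, and let $\Phi$ be the Poisson integral in $D$ of the bounded function $h(x',|z|)$, which is defined almost everywhere on $\p D$. We show that
\begin{equation}\label{poisson}
h^+\le\Phi\le h^-\quad\text{in }D.
\end{equation}

Let $\phi\in C(\overline D)$ be harmonic, even in $z$, and at most $h^-$ on $\p D$, and let $\beta>0$. The function $h^--\phi-2\beta|z|$ is lower semicontinuous on $\overline D$ and harmonic in $D\cap\{z\neq0\}$. So it attains its minimum $\mu$ on $\p D$ or at a point $(x_0',0)\in D$. In the second case, \eqref{wh} and $\phi(x',z)=\phi(x',0)+O(z^2)$ show that $\phi(x',0)+\mu+\beta r$ touches $w^-$ from below at $(x_0',0,0)$. Step 2 excludes this. Hence $\mu\ge-\beta$, and letting $\beta\to0$ we get $h^-\ge\phi$. On $\p D$, the function $h^-$ is an increasing limit of continuous even functions, so $h^-\ge\Phi$. The other half of \eqref{poisson} is symmetric.

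Since $h^-\le h^+$, we conclude that $h^-=h^+=\Phi$ in $D$. Therefore $w^-=w^+$ in $B_{1/2}$. This means that $w$ extends continuously to $L\cap B_{1/2}$ and that $w_k\to w$ uniformly in $B_{1/4}$.

\smallskip
{\it Step 4. Conclusion.} The function $\Phi$ is harmonic, even in $z$ and bounded by $1$. Its second order Taylor polynomial at $0$ is thus of the form $f(x')+az^2$ with $\Delta f+2a=0$. By \eqref{expansion}, the function $p=f+ar^2+br(2x_n-r)$ satisfies
$$\Lambda_0(p)=0,\qquad \|p\|\le C_1,\qquad |w-p|\le C_1|X|^3\quad\text{in }B_{1/4},$$
with $C_1\ge1$ universal. Since $0\in F(g_k)$ and $\hat V_k(0)=0$, applying \eqref{zero} to $\hat V_k+\eps_kw$ gives $p(0)=w(0)=0$. Set
$$\bar q_k=q_k+\eps_kp-\tfrac12\Lambda(q_k+\eps_kp)\,r^2 .$$
Then $\bar q_k(0)=\Lambda(\bar q_k)=0$, and the last term is $o(\eps_k)$ by \eqref{pert}. Hence $\|\bar q_k-q_k\|\le2C_1\eps_k$ for large $k$, and by \eqref{lin},
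$$|\hat g_k-\hat V_{\bar q_k}|\le\big(C_1\lambda^3+o(1)\big)\eps_k\quad\text{in }B_\lambda .$$
If $C=2C_1$ and $2C_1\lambda^{1-\alpha}\le1$, the conclusion holds for large $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first fix $\alpha$ and let all constants, including $\bar\eps$, depend on it.

\smallskip
{\it Step 1. Iteration.} Suppose that $0\in F(g)$ and $|\hat g-x_n|\le\eps_0$ in $B_1$, with $\eps_0$ small. Let $\eps_j=\eps_0\lambda^{j(1+\alpha)}$. Starting from $q_0=0$, apply Proposition \ref{improve} to $g_{\lambda^j}$, $q_j$, $\eps_j$, and put $q_{j+1}=(\bar q_j)_\lambda$. By \eqref{scale}, at each stage
$$q_j(0)=\Lambda(q_j)=0,\qquad |\widehat{g_{\lambda^j}}-\hat V_{q_j}|\le\eps_j\quad\text{in }B_1 .$$
Rescaling does not change the linear coefficients, so those of $q_j$ are at most $C\sum_i\eps_i\le C\eps_0$. Also $\lambda^{-j}[q_j]\le C\sum_{i<j}\lambda^{-i}\eps_i\le C\eps_0$. Thus $\|q_j\|\le C\eps_0$ and $[q_j]^2\le C\eps_0\eps_j$. For small $\eps_0$, \eqref{hyp} holds at every stage and the iteration never stops.

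Let $f_j$ be the polynomial part of $q_j$ and $T_j(x')=-\lambda^jf_j(x'/\lambda^j)$. On $\{s=0\}$ we have $\hat V_q=m^{\pm2}d$, so $|\hat V_q|$ is comparable to $|x_n+f(x')|$. Hence \eqref{zero} gives
$$|x_n-T_j(x')|\le C\eps_0\lambda^{j(2+\alpha)}\quad\text{on }F(g)\cap B_{\lambda^j}.$$
The coefficients of degree $i$ of $T_{j+1}-T_j$ are at most $C\eps_0\lambda^{j(2+\alpha-i)}$. So $T_j$ converges to a polynomial $T$ with $T(0)=0$ and coefficients at most $C\eps_0$, and $|x_n-T(x')|\le C\eps_0|x|^{2+\alpha}$ on $F(g)\cap B_1$. For small $\eps_0$ this forces $|x_n|\le|x|/2$. Therefore
\begin{equation}\label{point}
|x|\le2|x'|,\qquad |x_n-T(x')|\le C|x'|^{2+\alpha}\qquad\text{on }F(g)\cap B_1 .
\end{equation}

\smallskip
{\it Step 2. The graph.} Take $R=R(n,\eps_0)$ from Lemma \ref{start}, and set $\mu=1/(4R)$ and $\bar\eps=1/(8R^2)$. Let $g$ satisfy \eqref{flat}. For each $X_0\in F(g)\cap B_{3/4}$, Lemma \ref{start} applies to $\mu^{-1/2}g(X_0+\mu X)$, so this function satisfies \eqref{point}. By \eqref{flat}, each vertical line in $\R^n$ with $|x'|<2/3$ meets $F(g)$, and it does so within $\{|x_n|\le\bar\eps\}$. As $2\bar\eps<\mu$, the first inequality in \eqref{point} shows that it meets $F(g)$ only once. So $F(g)$ is a graph $x_n=\Gamma(x')$ over $\{|x'|<2/3\}$, and $g(\cdot,0)$ is positive exactly above it.

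By the second inequality in \eqref{point}, for each $x_0'$ the function $\Gamma$ differs by at most $C|x'-x_0'|^{2+\alpha}$ from a quadratic polynomial with bounded coefficients. This is Campanato's criterion \cite{Ca} for $C^{2,\alpha}$ regularity, and it gives $\|\Gamma\|_{C^{2,\alpha}(\{|x'|\le3/5\})}\le C$.

\smallskip
{\it Step 3. Independence of $\alpha$.} Let $\bar\eps$ be the constant obtained for the exponent $1/2$, so that $\Gamma$ has a universal $C^2$ bound. Given any $\alpha$ and a point of $F(g)\cap\overline B_{1/2}$, move the point to the origin, rotate its normal to $e_n$, and dilate by a factor depending on $n$ and $\alpha$. The new solution satisfies \eqref{flat} with the constant required for $\alpha$. So $F(g)$ is a $C^{2,\alpha}$ graph over its tangent plane in a ball of controlled size. Since $|\nabla\Gamma|\le C$, the bound passes to $\Gamma$.
\end{proof}

\section{The regularity of the linearized problem}

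We separate variables in $\theta$, as is classical for slit domains (compare \cite{DS2,SY}). We then regard each coefficient as an axially symmetric harmonic function in a higher dimension, as in \cite{W}.

Let $H$ be slit-harmonic. The functions $e_j(\theta)=\cos((j+\frac12)\theta)$, $j\ge0$, form an orthogonal basis of the even functions in $L^2(-\pi,\pi)$, and
\begin{equation}\label{cos}
|e_j|\le(2j+1)\,e_0 .
\end{equation}
Let $A_j(x',r)=\frac1\pi\int_{-\pi}^\pi He_j\,d\theta$ be the coefficients of $H$. The function $H$ is smooth up to each side of $P\setminus L$, and both $H$ and $e_j$ vanish at $\theta=\pm\pi$. Integrating by parts twice, we find
$$\Big(\Delta_{x'}+\p_r^2+\frac1r\p_r-\frac{(j+\frac12)^2}{r^2}\Big)A_j=0\quad\text{for }r>0 .$$
It follows that $r^{1/2}A_0$ is harmonic in $(x',r)$, and that for each $j\ge0$
$$u_j(x',y):=|y|^{-j-1/2}A_j(x',|y|),\qquad y\in\R^{2j+3}\setminus\{0\},$$
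is harmonic in the $N=n+2j+2$ variables $(x',y)$. We use two facts about $u_j$.

\smallskip
(a) {\it If $|u_j|\le C|y|^{-\gamma}$ locally, with $\gamma<2j+1$, then $u_j$ extends harmonically across $\{y=0\}$.} Indeed, cutting off a test function in $\{|y|<\tau\}$ produces an error $O(\tau^{2j+3-2-\gamma})$, which tends to $0$. So $u_j$ is weakly harmonic, and Weyl's lemma applies.

\smallskip
(b) {\it If $u_j$ is harmonic and $|u_j|\le|y|^{-\gamma}$ in the ball of radius $R$ about $0$, with $0\le\gamma\le j+1$, then $|u_j|\le2\cdot4^NR^{-\gamma}$ in the ball of radius $R/2$.} To see this take $R=1$, and let $Z=\{|x'|<1,\ |y|<1\}$. Then $\int_Z|y|^{-\gamma}\le2|Z|$, while a ball of radius $1/2$ contains a translate of $\frac14Z$. Now use the mean value property.

\begin{proof}[Proof of Lemma \ref{linear}]
Let $H=U_nw=\frac12r^{-1/2}e_0\,w$. Then $h=2r^{1/2}A_0$ is harmonic, and $|u_j|\le|y|^{-j-1}$. For $j\ge1$, (a) and (b) show that $u_j$ is harmonic in the unit ball and that $|u_j|\le C\,16^j$ in the ball of radius $1/2$. Thus in $B_{1/2}\cap\{0<r\le1/32\}$ the Fourier series of $H$ converges uniformly in $\theta$. By \eqref{cos} and the identity $e_1=(2\cos\theta-1)e_0$,
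$$w=h+2\sum_{j\ge1}r^{j+1}u_j\,\frac{e_j}{e_0}=h+2u_1\,r(2x_n-r)+O(r^3).$$
The gradient estimate gives $u_1=u_1(0)+O(|X|)$, so \eqref{expansion} holds with $b=2u_1(0)$. For $r>1/32$ the inequalities \eqref{expansion} are trivial.
\end{proof}

The same computation gives a well-known Liouville theorem.

\begin{lem}\label{liouville}
If $H\ge0$ is slit-harmonic in $\R^{n+1}$ and bounded on bounded sets, then $H$ is a multiple of $U$.
\end{lem}

\begin{proof}
By (a) with $\gamma=j+\frac12$, every $u_j$ is an entire harmonic function. Since $u_0\ge0$, it is constant. By \eqref{cos}, $|u_j|\le(2j+1)u_0|y|^{-j}$. Letting $R\to\infty$ in (b), we get $u_j=0$ for $j\ge1$. Hence $H=u_0U$.
\end{proof}

\section{Flat solutions are close to $U$}

We recall the local maximum principle \cite[Theorem 9.20]{GT}: if $v\ge0$ is continuous and subharmonic in $B_2$, then for every $\gamma>0$,
\begin{equation}\label{lmp}
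\sup_{B_1}v\le C(n,\gamma)\Big(\int_{B_2}v^\gamma\Big)^{1/\gamma}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{start}]
Let $g_k$ satisfy the hypotheses with $R_k\to\infty$. It suffices to show that, along a subsequence, $\hat g_k\to x_n$ uniformly in $B_1$. Put $m_k=g_k(e_n)>0$ and $v_k=g_k/m_k$. These functions are subharmonic, being nonnegative and harmonic where they are positive.

\smallskip
{\it Step 1. Convergence of $v_k$ to $U$.} By the classical Harnack inequality, $v_k$ is bounded on compact subsets of $\R^{n+1}\setminus P$ for large $k$. The explicit form of that inequality in the ball of center $(x,\tau)$ and radius $\tau$ gives
\begin{equation}\label{harn}
c\,\frac{|s|}\tau\,v_k(x,\tau)\le v_k(x,s)\le C\Big(\frac\tau{|s|}\Big)^nv_k(x,\tau),\qquad 0<|s|\le\tau .
\end{equation}
Taking $\tau=1$, we see that $v_k^{1/(2n)}$ is bounded in $L^1_{loc}(\R^{n+1})$. By \eqref{lmp}, $v_k$ is locally uniformly bounded. Lemmas \ref{conv} and \ref{liouville}, together with $v_k(e_n)=1$, show that along a subsequence $v_k/U\to1$ uniformly on $K\setminus P$, for each compact $K$ disjoint from $L$. By bounded convergence, $v_k\to U$ in $L^1_{loc}$.

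\smallskip
{\it Step 2. Convergence of $\hat v_k$ to $x_n$.} Fix $\tau\in(0,1)$. In $B_2\cap\{r\ge\tau\}$ we have $\hat v_k\to x_n$ uniformly, by \eqref{mult}. In $B_2\cap\{r\le\tau\}$ and for large $k$, the mean value inequality on balls of radius $\tau$ gives $v_k\le C\sqrt\tau$. There we also have $v_k(x,\tau)\ge c\sqrt\tau$, so $v_k\ge c|s|/\sqrt\tau$ by \eqref{harn}. The formula defining $\hat v_k$ now gives $|\hat v_k|\le C\tau$. As $\tau$ is arbitrary, $\hat v_k\to x_n$ uniformly in $B_2$.

\smallskip
{\it Step 3. Convergence of $m_k$ to $1$.} Suppose that $m_k\ge m>1$ along a subsequence. Then $g_k\ge mv_k$, and \eqref{mult} gives
$$\hat g_k\ge x_n+\beta r-o(1)\quad\text{in }B_2,\qquad \beta=1-m^{-2}>0 .$$
For small $\eta>0$ consider
$$p=\eta\Big(nr^2-|x'|^2+\frac18\Big)=\eta\Big((n+1)r^2-|X|^2+\frac18\Big)\in\mathcal Q .$$
We have $\Lambda(p)=2\eta>C_0[p]^2$. On $\overline B_1\setminus B_{1/2}$ we have $p\le\beta r-\eta/8$, and so, by \eqref{lin},
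$$\hat V_p\le x_n+p+C\eta^2\le x_n+\beta r-\frac\eta{16}\le\hat g_k$$
for large $k$. Lemma \ref{comp}(1) gives $g_k\ge V_p$ in $B_1$. But $V_p$ is positive at $-\frac{\eta}{16}e_n$, where $g_k$ vanishes for large $k$. This is a contradiction.

If instead $m_k\le m<1$ along a subsequence, then $\hat g_k\le x_n-(1-m^2)r+o(1)$. The same argument with Lemma \ref{comp}(2) gives $g_k\le V_{-p}$ in $B_1$. Then $g_k$ vanishes at $\frac\eta{16}e_n$, again a contradiction.

Hence $m_k\to1$. By Step 2 and \eqref{mult}, $\hat g_k\to x_n$ uniformly in $B_1$.
\end{proof}

\begin{thebibliography}{BRW}

\bibitem[AC]{AC} H. W. Alt, L. A. Caffarelli, {\it Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[BP]{BP} G. Barles, B. Perthame, {\it Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

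\bibitem[BRW]{BRW} B. Barrios, X. Ros-Oton, M. Weidner, {\it Higher regularity in nonlocal free boundary problems}, arXiv:2507.20581.

\bibitem[CRS]{CRS} L. A. Caffarelli, J.-M. Roquejoffre, Y. Sire, {\it Variational problems with free boundaries for the fractional Laplacian}, J. Eur. Math. Soc. 12 (2010), 1151--1179.

\bibitem[Ca]{Ca} S. Campanato, {\it Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 137--160.

\bibitem[D]{D} D. De Silva, {\it Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011), 223--238.

\bibitem[DR]{DR} D. De Silva, J.-M. Roquejoffre, {\it Regularity in a one-phase free boundary problem for the fractional Laplacian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 335--367.

\bibitem[DS1]{DS1} D. De Silva, O. Savin, {\it $C^{2,\alpha}$ regularity of flat free boundaries for the thin one-phase problem}, J. Differential Equations 253 (2012), 2420--2459; arXiv:1111.2513.

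\bibitem[DS2]{DS2} D. De Silva, O. Savin, {\it $C^\infty$ regularity of certain thin free boundaries}, Indiana Univ. Math. J. 64 (2015), 1575--1608; arXiv:1402.1098.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[L]{L} R. Lyu, {\it $C^\infty$ regularity for the free boundary of one-phase fractional Laplacian problem}, arXiv:2509.00609.

\bibitem[Sa]{Sa} A. Salib, {\it On the viscosity linearization method without compactness}, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online 2024.

\bibitem[S]{S} O. Savin, {\it Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem[SY]{SY} O. Savin, H. Yu, {\it Half-space solutions with $7/2$ frequency in the thin obstacle problem}, arXiv:2109.06399.

\bibitem[W]{W} A. Weinstein, {\it Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

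\end{thebibliography}

\end{document}
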